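\documentclass[12pt]{amsart}
\usepackage[margin=1.0in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator*{\hocolim}{hocolim}
\newcommand{\sq}{\mathfrak{sq}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\ord}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Steenrod squares on Khovanov homology and cubes of sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The Lipshitz-Sarkar stable homotopy type gives Steenrod squares $\Sq^i$ on mod $2$ Khovanov homology. Cantero Mor\'an built operations $\sq^i$ on the same groups out of cup-$i$ products, and Rajapakse showed that $\sq^2=\Sq^2$ by comparing two cochain formulas. We give a short proof that uses neither formula. After suspension, any cube in the Burnside category can be replaced, in the relevant degrees, by a cube of sets, where both operations are classical. The same proof gives $\sq^i=\Sq^i$ for every $i$.
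\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Khovanov homology and the Khovanov spectrum}
The Khovanov homology $Kh(L)$ of a link \cite{Kho} is the cohomology of a spectrum $\mathcal{X}(L)$ constructed by Lipshitz-Sarkar \cite{LSa}. With $\F$ coefficients it therefore carries Steenrod squares $\Sq^i$, and a combinatorial formula for $\Sq^2$ was found in \cite{LSb}. Lawson-Lipshitz-Sarkar \cite{LLS20,LLS17} later split the construction into two steps. A diagram $L$ with $n_-$ negative crossings determines a $2$-functor $F_{Kh}(L)$ from a cube to the Burnside category $\mathcal{B}$. Every such $2$-functor $F$ has a realization $|F|$, and $\mathcal{X}(L)=\Sigma^{-n_-}|F_{Kh}(L)|$.

\subsection{Combinatorial Steenrod squares}
Cantero Mor\'an \cite{CM} repackages $F$ as an augmented semi-simplicial object $\Lambda(F)$ in $\mathcal{B}$ and defines explicit cup-$i$ products on its cochains. These give operations $\sq^i$, whose agreement with the Steenrod squares of $|F|$ for $i\geq2$ is left open in \cite{CM}. Rajapakse \cite[Theorem 1.1]{Raj26} settled the case $i=2$ and records the general case as a conjecture. That proof expands the formula for $\sq^2$, subtracts the formula for $\Sq^2$ from \cite{LSb,Raj25}, and reduces the difference to a coboundary through a series of parity identities and counts of crossing chords.

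We reprove Rajapakse's theorem without expanding either operation. The argument does not depend on $i$, so it proves the conjecture as well.

\begin{theorem}\label{main theorem}
Let $F:(\underline{2}^N)^{\mathrm{op}}\to\mathcal{B}$ be a strictly unitary $2$-functor and let $X_\bullet=\Lambda(F)$. Under the canonical identification $\Sigma C^*(X_\bullet;\F)\cong C^*(\Tot F;\F)$, we have
\[
\sq^i=\Sq^i:H^*(\Tot F;\F)\to H^{*+i}(\Tot F;\F)
\]
for every $i\geq 0$. In particular, $\sq^2=\Sq^2$.
\end{theorem}

\begin{corollary}\label{main corollary}
For every oriented link diagram $L$ and every $i\geq0$, the operation $\sq^i:Kh^{p,q}(L;\F)\to Kh^{p+i,q}(L;\F)$ is the $i$th Steenrod square of $\mathcal{X}(L)$.
\end{corollary}

\subsection{Outline of the proof}
If all the spans in $F$ are functions, then both operations are the classical Steenrod squares of a semi-simplicial set. Both operations also commute with suspension and with maps of cubes. So it is enough to join a suspension of $F$ to a cube of sets by maps that are homology isomorphisms in a sufficient range. Section \ref{background} states the two results we quote, one for each operation. Section \ref{replacing} constructs the cube of sets, and Section \ref{agree} deduces Theorem \ref{main theorem}. One elementary homology computation is kept for Appendix \ref{appendix}.

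The ideas behind Section \ref{replacing} come from infinite loop space theory, although no theorem of that subject is used. Our cube of sets is a finite version of the construction $\Gamma^+$ of Barratt-Eccles \cite{BE}, and we study it through the classical filtration by cardinality. Passing to finite sets over the vertex sets of $F$ is also the idea behind the Khovanov spectrum of Hu-Kriz-Kriz \cite{HKK}. A comparison for all $i$, by way of a singular functor from spectra to semi-simplicial objects in $\mathcal{B}$, is announced in the introduction of \cite{CM}. We are not aware that it has appeared.

\section{Background and definitions}\label{background}
All chains and cochains have coefficients in $\F$, and $\ord{n}$ denotes $\{1,\ldots,n\}$.

\subsection{Cubes in the Burnside category}
An \textit{$N$-cube} is a strictly unitary $2$-functor $F:(\underline{2}^N)^{\mathrm{op}}\to\mathcal{B}$. It consists of finite sets $F(A)$ for $A\subseteq\ord N$, finite spans $F(A)\leftarrow F(A,B)\to F(B)$ for $B\subseteq A$, with $F(A,A)$ the identity span, and associative, unital composition isomorphisms
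\[
F(A,B)\times_{F(B)}F(B,B')\cong F(A,B').
\]
The chain complex $\Tot F$ has basis $\coprod_{|A|=n}F(A)$ in degree $n$. Its differential is the sum of the linearizations of the spans $F(A,A\setminus\{a\})$. We write $H_*(F)$ and $H^*(F)$ for its homology and cohomology. The product of two cubes is given by $(F\times S)(A\sqcup C)=F(A)\times S(C)$, and likewise on spans, so that $\Tot(F\times S)=\Tot F\otimes\Tot S$.

A \textit{map} $f:F\to F'$ of $N$-cubes consists of finite spans $f_A$ from $F(A)$ to $F'(A)$ and isomorphisms $F'(A,B)\circ f_A\cong f_B\circ F(A,B)$ compatible with identities and composition. It induces a chain map $\Tot f$. Equivalently, $f$ is an $(N+1)$-cube $\Cone(f)$ that restricts to $F$ on the subsets containing $N+1$ and to $F'$ on the others. Using the empty cube, we put
\[
\Sigma F=\Cone(F\to\emptyset),\qquad IF=\Cone(\emptyset\to F).
\]
Thus $\Sigma$ adds a coordinate that is always present, $I$ adds one that is always absent, and
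\begin{equation}\label{identifications}
H^{n+1}(\Sigma F)=H^n(F)=H^n(IF).
\end{equation}

\begin{definition}
A \textit{cube of sets} is an ordinary functor $G$ from $(\underline{2}^N)^{\mathrm{op}}$ to finite sets. We regard it as an $N$-cube with spans $G(A)\xleftarrow{\Id}G(A)\to G(B)$.
\end{definition}

\subsection{Cantero Mor\'an's cup-$i$ products}
The augmented semi-simplicial object $X_\bullet=\Lambda(F)$ has $X_n=\coprod_{|A|=n+1}F(A)$ for $n\geq-1$. Its face span $\partial^n_U$ is the union of the spans $F(A,B)$, where $B$ is obtained from $A$ by deleting the elements in the positions $U\subseteq\{0,\ldots,n\}$. In particular, $H^n(X_\bullet)=H^{n+1}(F)$.

An augmented semi-simplicial object in $\mathcal{B}$ is \textit{ordered} if an order has been chosen on each span $\partial^n_U$. A \textit{subobject} $X'_\bullet$ is a family of subsets $X'_n\subseteq X_n$ such that every span element with source in $X'_\bullet$ has target in $X'_\bullet$. The \textit{quotient} $X_\bullet/X'_\bullet$ consists of the sets $X_n\setminus X'_n$ and the span elements between them. Both inherit orders from $X_\bullet$.

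\begin{theorem}[\cite{CM}, first theorem of the introduction]\label{cup theorem}
For each ordered $X_\bullet$, the bilinear products $\smile_m:C^p(X_\bullet)\otimes C^q(X_\bullet)\to C^{p+q-m}(X_\bullet)$, $m\in\mathbb{Z}$, defined in \cite{CM} have the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\delta(a\smile_m b)=\delta a\smile_m b+a\smile_m\delta b+a\smile_{m-1}b+b\smile_{m-1}a$.
\item They commute with pullback along the inclusion of a subobject and along the projection to a quotient.
\item On a semi-simplicial set they are Steenrod's cup-$m$ products \cite{Ste}.
\end{enumerate}
\end{theorem}

Property (b) is a special case of the naturality for free order-preserving maps stated in \cite{CM}. For an $n$-cocycle $\alpha$ on $X_\bullet$, one defines $\sq^i[\alpha]=[\alpha\smile_{n-i}\alpha]$.

\subsection{Background for $\Sq^i$}
Let $S^\ell=[0,1]^\ell/\partial$, with $\ell$ large. Given a span $Z\leftarrow Q\to Z'$, choose for each $q\in Q$ a sub-box of the copy of $[0,1]^\ell$ indexed by its source, so that the sub-boxes have disjoint interiors. Rescaling each sub-box onto the copy indexed by its target, and collapsing everything else, gives a \textit{box map} $Z_+\wedge S^\ell\to Z'_+\wedge S^\ell$. A \textit{spatial refinement} of $F$ is a homotopy coherent cube $\widetilde F(A)=F(A)_+\wedge S^\ell$ whose maps and homotopies consist of box maps for the spans $F(A,B)$. Its iterated mapping cone is the space
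\begin{equation}\label{realization}
\|F\|_\ell=\Cone\Bigl(\hocolim_{A\neq\emptyset}\widetilde F(A)\longrightarrow\widetilde F(\emptyset)\Bigr),
\end{equation}
and $|F|=\Sigma^{-\ell}\Sigma^\infty\|F\|_\ell$.

\begin{theorem}[\cite{LLS20,LLS17}; see also {\cite[Section 4]{SSS}}]\label{space theorem}
Spatial refinements exist for large $\ell$. The space $\|F\|_\ell$ is a based CW complex with one cell of dimension $\ell+|A|$ for each element of each $F(A)$, and its reduced cellular chain complex is $\Sigma^\ell\Tot F$. Up to equivalences respecting this identification, $|F|$ is independent of the choices, $|\Sigma F|\simeq\Sigma|F|$, and $|IF|\simeq|F|$. A map $f:F\to F'$ induces a cellular map $|F|\to|F'|$ that is $\Tot f$ on cellular chains.
\end{theorem}

The operation $\Sq^i$ on $H^*(F)=\widetilde H^*(|F|)$ is the Steenrod square of $|F|$.

\section{Replacing $F$ by a cube of sets}\label{replacing}
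Fix an $N$-cube $F$, and put
\[
k=N+3,\qquad M=2k-1,\qquad\text{so that}\quad N+k=M-2.
\]
We write a subset of $\ord{N+M}=\ord N\sqcup\ord M$ as $D=A\sqcup C$. The cube $F^\sharp=I^{M-k}\Sigma^kF$ has value $F(A)$ at $A\sqcup\ord k$ and is empty at all other vertices.

\begin{proposition}\label{zigzag}
There are maps of $(N+M)$-cubes
\[
F^\sharp\xrightarrow{\ \iota\ }T\xleftarrow{\ \varepsilon\ }G,
\]
where $G$ is a cube of sets, that induce isomorphisms on homology in degrees at most $N+k$.
\end{proposition}

We first construct the cubes and the maps. For $C\subseteq\ord M$, let $S(C)$ be the set of surjections $C\to\ord k$. For $C'\subseteq C$, let $S(C,C')\subseteq S(C)$ consist of those that remain surjective on $C'$, with target map given by restriction. This defines an $M$-cube $S$, which plays the role of a sphere. Put $T=F\times S$. No proper restriction of $\Id_{\ord k}$ is surjective, so $x\mapsto(x,\Id_{\ord k})$ defines a map $\iota:F^\sharp\to T$.

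A span does not send elements to elements, but it does send finite sets to finite sets. For a finite set $E$ with a map to $F(A)$, and for $B\subseteq A$, write
\[
E_B=E\times_{F(A)}F(A,B).
\]
This is a finite set over $F(B)$, and $E_A=E$. Let $R$ be the largest cardinality of a span of $F$, including the identity spans. Call $E$ \textit{small} if $|E_B|\leq R$ for all $B\subseteq A$. Sets with at most one element are small. This bound serves only to keep $G$ finite.

\begin{definition}
A \textit{configuration} over $D=A\sqcup C$ consists of
\begin{enumerate}
\item a small set $E$ over $F(A)$, with structure map $e\mapsto x_e$;
\item a surjection $\phi_e:C\to\ord k$ for each $e\in E$;
\item a total order on $E_B$ for each pair $(c,B)$ with $c\in C$ and $B\subseteq A$.
\end{enumerate}
The orders are not required to be compatible with each other. Let $G(D)$ be the finite set of isomorphism classes of configurations over $D$.
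\end{definition}

\textit{A configuration has no nontrivial automorphisms.} Indeed, if $C\neq\emptyset$ then an automorphism preserves a total order on $E_A=E$, and if $C=\emptyset$ then (2) forces $E=\emptyset$.

The data (1) and (2) make $E$ a set over $T(D)$. For $D'=A'\sqcup C'\subseteq D$, define its \textit{restriction} to be
\[
E|_{D'}=E\times_{T(D)}T(D,D').
\]
In words, we discard those $e$ for which $\phi_e|_{C'}$ is not surjective, and apply $(-)_{A'}$ to what remains. For $B\subseteq A'$, composition in $F$ embeds $(E|_{D'})_B$ in $E_B$. Hence $E|_{D'}$ is small and inherits an order for each $(c,B)$ with $c\in C'$, so it is a configuration over $D'$. For $D''\subseteq D'$, composition in $T$ identifies $(E|_{D'})|_{D''}$ with $E|_{D''}$. By associativity this identification commutes with the embeddings into the sets $E_B$, so it preserves the orders. Therefore $G$ is a cube of sets.

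Choose a representative $E^g$ of each class $g\in G(D)$, and let $\varepsilon_D$ be the span
\[
G(D)\longleftarrow\coprod_{g\in G(D)}E^g\longrightarrow T(D).
\]
The fibers over $g$ of $T(D,D')\circ\varepsilon_D$ and $\varepsilon_{D'}\circ G(D,D')$ are $E^g|_{D'}$ and $E^{g|_{D'}}$. We identify them by the unique isomorphism of configurations between them. Compatibility with identities and composition asks that certain isomorphisms between the same two configurations be equal, which is automatic. So $\varepsilon:G\to T$ is a map of cubes. On chains it sends the class of $E$ to $\sum_{e\in E}x_e\otimes\phi_e$.

The homology of $S$ and $G$ is governed by the following complexes.

\begin{definition}\label{K def}
Let $r\geq0$ and let $O$ be a nonempty finite set. The complex $K(r,O)$ has a basis of tuples $(C,\phi_1,\ldots,\phi_r,o)$ in degree $|C|$, where $C\subseteq\ord M$, each $\phi_e:C\to\ord k$ is a surjection, and $o:C\to O$ is any function. The differential is the sum over $c\in C$ of the restrictions to $C\setminus\{c\}$, omitting the terms in which some $\phi_e$ is no longer surjective.
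\end{definition}

Lemma \ref{K lemma} computes their homology in degrees less than $M$. It vanishes for $r\neq1$. For $r=1$ it is one-dimensional, generated by any basis element of degree $k$.

\begin{proof}[Proof of Proposition \ref{zigzag}]
We have $\Tot S=K(1,\mathrm{pt})$. By Lemma \ref{K lemma} and the K\"unneth theorem, $\iota$ is a homology isomorphism in degrees less than $M$.

To treat $\varepsilon$, filter $\Tot G$ and $\Tot T$ by $|A|$. The associated graded map is the sum over $A\subseteq\ord N$, with degrees raised by $|A|$, of the maps
\[
\varepsilon^A:V=\bigoplus_{C\subseteq\ord M}\F G(A\sqcup C)\longrightarrow\bigoplus_{x\in F(A)}K(1,\mathrm{pt}).
\]
Here $V$ is graded by $|C|$, and its differential only deletes elements of $C$. Such a deletion cannot enlarge $E$, so the configurations with $|E|\leq r$ span a subcomplex $V_r$ of $V$. For $x:\ord r\to F(A)$, let $O_x$ be the nonempty set of ways to choose a total order on $\ord r_B$ for every $B\subseteq A$. Numbering the elements of $E$ gives
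\begin{equation}\label{layers}
V_r/V_{r-1}=\Bigl(\bigoplus_{\substack{x:\ord r\to F(A)\\ \text{small}}}K(r,O_x)\Bigr)\Big/\mathfrak{S}_r,
\end{equation}
where we take coinvariants for the action of the symmetric group by renumbering.

Suppose $r\neq1$. The complex in parentheses is exact in degrees less than $M$, by Lemma \ref{K lemma}. It consists of free $\F[\mathfrak S_r]$-modules, because configurations have no nontrivial automorphisms. Being bounded below, it is therefore split exact over $\F[\mathfrak S_r]$ in those degrees. Hence $V_r/V_{r-1}$ is exact in those degrees too, and
\begin{equation}\label{vanishing}
H_j(V_0)=H_j(V/V_1)=0\qquad\text{for }j<M.
\end{equation}

The map $\varepsilon^A$ kills $V_0$. On $V_1/V_0$ it is the sum, over all $x\in F(A)$, of the maps $K(1,O_x)\to K(1,\mathrm{pt})$ that forget $o$. These send basis elements to basis elements, so by Lemma \ref{K lemma} they are isomorphisms on $H_j$ for $j<M$. For such $j$, Equation (\ref{vanishing}) now shows that $\varepsilon^A|_{V_1}$ is an isomorphism on $H_j$ and that $H_j(V_1)\to H_j(V)$ is onto. Thus $\varepsilon^A$ is an isomorphism on $H_j$.

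It follows that the mapping cone of each $\varepsilon^A$ has no homology in degrees less than $M$. By the filtration, the same is true of the mapping cone of $\Tot\varepsilon$. So $\varepsilon$ is a homology isomorphism in degrees at most $M-2=N+k$.
\end{proof}

\section{The two operations agree}\label{agree}
We need two properties that $\sq^i$ and $\Sq^i$ have in common. For $\sq^i$, naturality and invariance under suspension are already in \cite{CM}. We derive them from Theorem \ref{cup theorem} by the classical argument for connecting homomorphisms, which goes back to \cite{Ste}.

\begin{lemma}\label{stable}
Both $\Sq^i$ and $\sq^i$ commute with the identifications \textup{(\ref{identifications})}, and with $f^*$ for every map of cubes $f:F\to F'$. This holds for any choice of orders.
\end{lemma}
\begin{proof}
For $\Sq^i$ this follows from Theorem \ref{space theorem}, since Steenrod squares are natural and stable.

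For $\sq^i$, let $X_\bullet=\Lambda(\Cone(f))$. It has the subobject $\Lambda(F')$, with quotient $\Lambda(\Sigma F)$, and we extend the orders on these to $X_\bullet$. The connecting homomorphism $H^*(F')\to H^{*+1}(\Sigma F)=H^*(F)$ is $f^*$. Let $\alpha$ be an $n$-cocycle on $\Lambda(F')$ and extend it to a cochain $a$ on $X_\bullet$. Then $\delta a$ is a cocycle on the quotient representing $f^*[\alpha]$. By Theorem \ref{cup theorem}(b), the cochain
\[
b=a\smile_{n-i}a+a\smile_{n+1-i}\delta a
\]
extends $\alpha\smile_{n-i}\alpha$. By (a), we have $\delta b=\delta a\smile_{n+1-i}\delta a$, and by (b) this product may be computed on the quotient. Therefore
\[
f^*\circ\sq^i_{F'}=\sq^i_{\Sigma F}\circ f^*.
\]
Taking $f=\Id$ gives $\sq^i_{\Sigma F}=\sq^i_F$ for any orders on the two sides. In particular, $\sq^i_F$ does not depend on the orders. The displayed equation is then naturality for general $f$. Finally, $\Lambda(IF)=\Lambda(F)$.
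\end{proof}

The second property comes from the usual dictionary between cubes of sets and semi-simplicial sets (compare \cite[Section 3]{CS}).

\begin{lemma}\label{sets}
If $G$ is a cube of sets, then $\sq^i=\Sq^i$ on $H^n(G)$ for $n\geq2$.
\end{lemma}
\begin{proof}
The quotient of $\Lambda(G)$ by its degree $-1$ part is a semi-simplicial set $Y$. Its simplices are the pairs $(A,g)$ with $A\neq\emptyset$ and $g\in G(A)$. The projection identifies $H^n(G)$ with $H^{n-1}(Y)$ for $n\geq2$. By Theorem \ref{cup theorem}(b) and (c), it identifies $\sq^i$ with the Steenrod square of the geometric realization $|Y|$.

Each $g\in G(A)$ is the source of exactly one element of $G(A,B)$. Taking every sub-box to be all of $[0,1]^\ell$, we see that the strictly commutative cube $A\mapsto G(A)_+\wedge S^\ell$ is a spatial refinement of $G$. The space $\hocolim_{A\neq\emptyset}G(A)$ is the nerve of the poset of pairs $(A,g)$, ordered by restriction, which is the barycentric subdivision of $|Y|$. So collapsing $\widetilde G(\emptyset)$ in (\ref{realization}) gives a map
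\[
\|G\|_\ell\longrightarrow\Sigma^{\ell+1}|Y|_+.
\]
For $A\neq\emptyset$, the cell of $g\in G(A)$ comes from the chains with largest element $(A,g)$, so it is carried to the suspension of the simplex $(A,g)$. Hence this map induces the same identification of $H^n(G)$ with $H^{n-1}(Y)$, and under it $\Sq^i$ is also the Steenrod square of $|Y|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main theorem}]
We compare the two operations $H^n(F)\to H^{n+i}(F)$. We may assume $0\leq n\leq n+i\leq N$, since otherwise both are zero. By Proposition \ref{zigzag}, for $j=n$ and $j=n+i$ we have isomorphisms
\[
H^j(F)=H^{j+k}(F^\sharp)\xleftarrow[\cong]{\ \iota^*\ }H^{j+k}(T)\xrightarrow[\cong]{\ \varepsilon^*\ }H^{j+k}(G).
\]
By Lemma \ref{stable}, they commute with both $\sq^i$ and $\Sq^i$. By Lemma \ref{sets}, the two operations agree on $H^{n+k}(G)$. Hence they agree on $H^n(F)$.
\end{proof}

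\begin{proof}[Proof of Corollary \ref{main corollary}]
Since $\mathcal{X}(L)=\Sigma^{-n_-}|F_{Kh}(L)|$, this is the case $F=F_{Kh}(L)$ of Theorem \ref{main theorem}.
\end{proof}

\appendix
\section{A basic homology computation}\label{appendix}
We keep the notation of Definition \ref{K def}. All we use about $k$ and $M$ is that $k\geq2$ and $M=2k-1$.

\begin{lemma}\label{K lemma}
For $j<M$, the group $H_j(K(r,O))$ is zero unless $r=1$ and $j=k$. The group $H_k(K(1,O))$ is $\F$, and every basis element of degree $k$ represents its generator.
\end{lemma}
\begin{proof}
For a finite set $J$, let $\mathcal{P}(J)$ be the complex spanned by the subsets of $J$, graded by size, whose differential deletes one element in all possible ways. It is the tensor power $(\F\xrightarrow{\Id}\F)^{\otimes J}$, so it is acyclic when $J\neq\emptyset$.

We handle the surjectivity conditions by inclusion-exclusion. Put $J=\ord r\times\ord k$, and call the subsets $\{e\}\times\ord k$ its \textit{rows}. Let $W$ have a basis of tuples $(P,C,\phi_1,\ldots,\phi_r,o)$ in degree $|P|+|C|$. Here $C$ and $o$ are as before, the $\phi_e:C\to\ord k$ are arbitrary functions, and $P$ is a subset of the set of missed values
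\[
\{(e,v)\in J: v\notin\phi_e(C)\}.
\]
The differential deletes one element of $P$ or of $C$ in all possible ways. We compute the homology of $W$ twice.

First, the tuples in which some $\phi_e$ is not surjective span a subcomplex, with quotient $K(r,O)$. Filter this subcomplex by $|C|$. The graded pieces are sums of shifted complexes $\mathcal{P}(J')$, where $J'$ is a nonempty set of missed values, so they are acyclic. Hence $H_*(W)=H_*(K(r,O))$.

Second, the tuples in which $P$ contains no row span a subcomplex $W'$. Filter $W'$ by $|P|$. For fixed $P$, the remaining data are a subset $C\subseteq\ord M$ and an arbitrary function from $C$ to the nonempty set
\[
\Omega_P=O\times\prod_{e=1}^r\{v\in\ord k:(e,v)\notin P\}.
\]
The corresponding graded piece is $(\F\Omega_P\to\F)^{\otimes M}$, with degrees raised by $|P|$. In each factor the map goes from degree $1$ onto degree $0$, so this piece has homology only in degree $M+|P|$. Hence $H_j(W)=H_j(W/W')$ for $j<M$.

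If $r=0$, then $W/W'=0$ and we are done. Let $r\geq1$. If $P$ contains a row then $C$ must be empty, so
\[
W/W'=\mathcal{P}(J)/\mathcal{Q}^{\otimes r},
\]
where $\mathcal{Q}\subset\mathcal{P}(\ord k)$ is spanned by the proper subsets of $\ord k$. As $\mathcal{P}(\ord k)$ is acyclic, the homology of $\mathcal{Q}$ is one copy of $\F$ in degree $k-1$. As $\mathcal{P}(J)$ is acyclic, the homology of $W/W'$ is one copy of $\F$ in degree $r(k-1)+1$. This degree is $k$ for $r=1$, and it is at least $M$ for $r\geq2$.

It remains to identify the generator for $r=1$. Every basis element of degree $k$ is a cycle, because $K(1,O)$ is zero in degree $k-1$. A surjection from a set of size $k+1$ onto $\ord k$ has exactly two surjective restrictions to subsets of size $k$. So every boundary in degree $k$ has an even number of terms, and a single basis element is not a boundary.
\end{proof}

\end{document}
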